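\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\def\A{{\mathcal A}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\V{{\mathbb V}}
\def\Qu{{\mathbf Q}_8}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Sporadic $3$-nets of degrees $7$, $8$, $10$, $12$ and $18$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $(3,q)$-nets in $\P^2_\C$ which do not come from groups, for $q=7,8,10,12,18$. For $q=7,8,12$ they move in families of dimensions $2,3,1$, and for $q=7,8$ they can be defined over $\Q$. We then determine, for every $q$, which Latin squares tiled by $2\times2$ subsquares are realizable. For $n=2,3$, a net whose square is tiled by $n\times n$ subsquares belongs to one of the two classical series as soon as $q>2n^2$, and this bound is sharp.
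\end{abstract}

\maketitle

\section{Introduction.}

Urz\'ua \cite{U} classified the complex $(3,q)$-nets with $q\le6$, found a three dimensional family of $(3,8)$-nets for the Quaternion group $\Qu$, and asked which Latin squares are realizable in $\P^2_\C$. In this paper we go beyond degree $6$.

Two infinite series of $3$-nets are known. The \emph{algebraic} nets of Yuzvinsky \cite{Y04} are dual to points on a plane cubic, and they realize the finite abelian groups with at most two generators. The \emph{tetrahedral} nets of Pereira and Yuzvinsky \cite{PY} realize the dihedral groups. We call any other net \emph{sporadic}. Korchm\'aros, Nagy and Pace \cite{KNP,NP} proved that $\Qu$ is the only group realized by a sporadic net. To our knowledge, the only sporadic nets in the literature are those of Stipins in degree $5$ \cite{S}, and those of Urz\'ua in degrees $6$ and $8$. Thus no sporadic net was known in degree $q>8$, and none with a non-group square in degree $q>6$. (The configuration of order $18$ in \cite{KN} is a multinet, not a net.)

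Our first result is proved in Section \ref{s3}. Dimensions are counted up to projective equivalence.

\begin{teo}\label{t1}
The following sporadic nets exist, and none of their Latin squares is in the main class of a group table.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$q$ & nets & some members are defined over\\ \hline
$7$ & a two dimensional family & $\Q$\\
$8$ & two three dimensional families & $\Q$\\
$10$ & one net & $\Q(\sqrt5)$\\
$12$ & a one dimensional family & $\overline{\Q}$\\
$18$ & one net & $\Q(\sqrt[6]{-3})$\\ \hline
\end{tabular}
\end{center}
\end{teo}

The squares in degrees $8$, $12$ and $18$ are tiled by subsquares of order $2$ or $3$ (Definition \ref{d2}). In Section \ref{s4} we show that such squares give no sporadic nets of higher degree. For tiles of order $2$ we answer Urz\'ua's question completely. The answer involves two squares $M'$ and $M''$, obtained from the table of $\Qu$ by switching one tile and two tiles.

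\begin{teo}\label{t2}
\begin{itemize}
\item[(a)] Let $n\in\{2,3\}$. A complex $(3,q)$-net with an $n$-tiled Latin square and $q>2n^2$ is algebraic or tetrahedral. This is false for $q=2n^2$.
\item[(b)] A $2$-tiled Latin square is realizable in $\P^2_\C$ if and only if it is in the main class of an abelian group with at most two generators, a dihedral group, $\Qu$, $M'$ or $M''$.
\end{itemize}
\end{teo}

For example, part (b) explains why the $2$-tiled squares $M_4$ and $M_5$ in the list of \cite{U} are not realizable. We do not classify nets with arbitrary Latin squares; see Question \ref{q1}.

We work over $\C$, and we write $\omega=e^{2\pi\sqrt{-1}/3}$. We often identify a form with the curve it defines. A form is \emph{completely reducible} if it is a product of linear forms.

\section{Nets, pencils, and tiled Latin squares.}\label{s2}

\begin{defi}\label{d1}
A \underline{$(3,q)$-net} consists of three disjoint sets $\A_1,\A_2,\A_3$ of $q\ge2$ lines in $\P^2$, its \underline{classes}, such that a point which lies on lines of two classes lies on exactly one line of each class.
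\end{defi}

The $q^2$ concurrent triples form a Latin square. Its \emph{main class} is what remains after forgetting the labels of the lines and the order of the classes. The products of the lines in the three classes lie in a pencil \cite[\S3]{U}. We use the well-known converse.

\begin{lem}\label{crit}
Let $F_1+F_2+F_3=0$, where each $F_i$ is a product of $q\geq 2$ linear forms. Suppose that no common zero of $F_1$ and $F_2$ is a zero of two factors of $F_1$, or of two factors of $F_2$. Then the factors form a $(3,q)$-net.
\end{lem}

\begin{proof}
The $2q$ lines of $F_1F_2$ are distinct, and each line $L$ of $F_1$ meets $F_2=0$ in $q$ distinct points. Since $F_3=-F_2$ on $L$, each of these points lies on exactly one line of $F_3$. A common zero of any two $F_i$ is a zero of the third.
\end{proof}

We need two identities. The first holds for any $Q_1,\ldots,Q_4$:
\begin{equation}\label{e1}
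(Q_1^m-Q_2^m)(Q_3^m-Q_4^m)+(Q_1^m-Q_3^m)(Q_4^m-Q_2^m)+(Q_1^m-Q_4^m)(Q_2^m-Q_3^m)=0.
\end{equation}
The second holds when $U_1+U_2+U_3=U'_1+U'_2+U'_3$, with indices modulo $3$:
\begin{equation}\label{e2}
\sum_{i=1}^3(U_{i+1}-U_{i+2})\prod_{j=1}^3(U_i-U'_j)=0.
\end{equation}
Indeed, $\prod(T-U'_j)-\prod(T-U_j)$ has degree at most one in $T$.

A net is \underline{tetrahedral} if it is given by \eqref{e1} with linear forms $Q_i$. It is \underline{algebraic} if its $3q$ lines lie on a cubic of the dual plane. The main results of \cite{KNP,NP}, together with \cite[\S4]{KNP}, give the following.

\begin{teo}\label{knp}
Let $q\ge4$. An algebraic net realizes an abelian group with at most two generators, and a tetrahedral net realizes a dihedral group. A net which realizes a group other than $\Qu$ is algebraic or tetrahedral.
\end{teo}

\begin{defi}\label{d2}
A Latin square of order $nk$ is \underline{$n$-tiled} if its rows, its columns and its symbols can each be divided into $k$ blocks of size $n$, so that any block of rows meets any block of columns in a subsquare whose symbols form a block. These subsquares are the \underline{tiles}. They are the cells of a Latin square of order $k$, the \underline{quotient}.
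\end{defi}

In a net with an $n$-tiled square, we regard each block as a form of degree $n$, the product of its lines. A tile is a $(3,n)$-net, so its three forms lie in a pencil.

We now look at $2$-tiled squares whose quotient is the table of $\V=\F_2^2$. Such a square is given by
$$(a,s)\cdot(b,t)=(a+b,\ s+t+f(a,b)),\qquad f:\V\times\V\to\F_2.$$
\emph{Switching} a tile means changing the corresponding value of $f$. The quotient has twelve $2\times2$ subsquares $\{a,a+\tau\}\times\{b,b+\tau\}$, four for each \emph{direction} $\tau\neq0$. We call them \emph{faces}. A face is \emph{even} or \emph{odd} according to the sum of $f$ over its cells. It is even exactly when it lifts to a $2\times2$ subsquare of the big square.

Let $M'$ be the table of $\Qu$ with one tile switched, and let $M''$ be that table with two tiles switched in the same block of rows. The translations and automorphisms of $\Qu$ show that these main classes do not depend on the chosen tiles.
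\begin{center}{\tiny
$M'=$
\begin{tabular}{|cccccccc}\hline
2&1&3&4&5&6&7&8\\ 1&2&4&3&6&5&8&7\\ 3&4&2&1&7&8&6&5\\ 4&3&1&2&8&7&5&6\\
5&6&8&7&2&1&3&4\\ 6&5&7&8&1&2&4&3\\ 7&8&5&6&4&3&2&1\\ 8&7&6&5&3&4&1&2
\end{tabular}
\hspace{1cm} $M''=$
\begin{tabular}{|cccccccc}\hline
2&1&4&3&5&6&7&8\\ 1&2&3&4&6&5&8&7\\ 3&4&2&1&7&8&6&5\\ 4&3&1&2&8&7&5&6\\
5&6&8&7&2&1&3&4\\ 6&5&7&8&1&2&4&3\\ 7&8&5&6&4&3&2&1\\ 8&7&6&5&3&4&1&2
\end{tabular}}
\end{center}
In a group table, the permutation which takes one row to another has all its cycles of the same length. This fails for rows $1$ and $5$ of both squares, so neither is in the main class of a group. The square $M'$ has three even faces and $M''$ has four. Each even face has eight lifts, so, counting the tiles, they have $40$ and $48$ subsquares of order $2$. Hence their main classes are distinct.

\begin{lem}\label{parity}
If all faces are odd, the square is a table of $\Qu$. If each direction has at most one even face, the square is in the main class of $\Qu$ or of $M'$.
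\end{lem}

\begin{proof}
Write $f$ as a multilinear polynomial in $a_1,a_2,b_1,b_2$.

If $\deg f\le2$, we can relabel rows and columns to make $f$ bilinear. Then the square is a group table, and every face of direction $\tau$ has parity $f(\tau,\tau)$. If these parities are all odd, the group has a unique involution, and so it is $\Qu$.

If $\deg f=3$, its cubic part is $a_1a_2\lambda(b)+\mu(a)b_1b_2$ with $\lambda,\mu$ linear. The parity in direction $\tau$ is
$$\lambda(\tau)(\tau_1a_2+\tau_2a_1)+\mu(\tau)(\tau_1b_2+\tau_2b_1)+\text{constant}.$$
For some $\tau$ this is not constant, and then two faces of direction $\tau$ are even.

If $\deg f=4$, its terms of degrees $3$ and $4$ are those of the indicator function of some cell. Switching that tile gives $\deg f\le2$, and changes the parity of one face in each direction. So each direction has one or three even faces. If it is always one, the switched square is $\Qu$.
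\end{proof}

Suppose now that the square comes from a net. The six conics of a face are the vertices of a complete quadrilateral in the space of conics. Hence they can be written as $K_i-K_j$, with $0\le i<j\le3$.

\begin{lem}\label{even}
The face is even if and only if there are linear forms $\ell_i$ with $K_i-K_j=\ell_i^2-\ell_j^2$ for all $i,j$. In that case, the singular points of its two conics in any one class are conjugate with respect to all six conics.
\end{lem}

\begin{proof}
If the $\ell_i$ exist, the lines $\ell_i-\ell_j$ lift the face. Conversely, a lift is a $(3,2)$-net, so there are linear forms $\lambda_i$ such that the six distinct lines $\lambda_i-\lambda_j$ divide the corresponding $K_i-K_j$. Then the divided differences of the values $K_i$ at the nodes $\lambda_i$ are polynomials. The third one has degree $-1$, so it vanishes. Newton's formula gives $K_i=c\lambda_i^2+\mu\lambda_i+K$, with $c\in\C$ and $\mu$ linear. The six conics have no common line, so $c\ne0$, and we complete the square.

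The points $\ell_0=\ell_1=0$ and $\ell_2=\ell_3=0$ are conjugate for every $\ell_i^2$. This gives the last assertion.
\end{proof}

\section{Construction of the sporadic nets.}\label{s3}

We prove Theorem \ref{t1} case by case. Degree $8$ comes first, because degree $7$ is obtained from it.

\vspace{0.3cm}\underline{\textbf{$(3,8)$-nets corresponding to $M'$.}}

Let $x=(x_1,x_2,x_3)$ be coordinates, let $R\in SO_3(\C)$, and put $y=Rx$. By \eqref{e2}, the forms
$$F_i=(x_{i+1}^2-x_{i+2}^2)(x_i^2-y_1^2)(x_i^2-y_2^2)(x_i^2-y_3^2)$$
add up to zero.

To apply Lemma \ref{crit}, consider the $F_i$ on the quadric $\sum x_i^2=\sum y_j^2$ in $\P^5$. The irreducible components of their common zero locus are:
\begin{itemize}
\item the smooth quadric surfaces $x_1=\pm x_2=\pm x_3$;
\item the smooth quadric surfaces $x_i=\pm x_{i+1}=\pm y_j$;
\item the planes where $y$ is a signed permutation of $x$.
\end{itemize}
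On each component exactly three of the $24$ linear factors vanish identically, one from each $F_i$. So the common zeros where a fourth factor vanishes form a set of dimension at most one. The matrices $R$ whose plane $y=Rx$ contains a given point also form a set of dimension at most one. Since $\dim SO_3=3$, a general $R$ gives a net.

Label the four conics of $F_i$, in the order written, by $0$ and by the nonzero elements $1,2,3$ of $\V$. Three conics of different classes are linearly dependent when their labels add up to zero. So the square is $2$-tiled with quotient $\V$.

The three faces through the cell $(0,0)$ are even by Lemma \ref{even}. After renumbering, any other face contains $x_1^2-x_2^2$, $x_3^2-y_3^2$ and $x_1^2-y_1^2$. The singular points of the first two are $(0,0,1)$ and $(R_{32},-R_{31},0)$. On this pair, the polar form of the third takes the value $\pm R_{13}R_{23}$, which is not zero for general $R$. So these nine faces are odd. Switching the tile $(0,0)$ makes all faces odd, and by Lemma \ref{parity} the square is $M'$.

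The labeled lines $x_i\pm x_j$ fix the coordinates, and then the other lines determine $R$. Hence the family is three dimensional. It has members over $\Q$, since $SO_3(\Q)$ is Zariski dense.

\vspace{0.3cm}\underline{\textbf{$(3,8)$-nets corresponding to $M''$.}}

Let $x,y,z$ be coordinates, and let $(x',y')$ be a rotation of $(x,y)$, so that $x'^2+y'^2=x^2+y^2$. Let
$$w=\kappa z+r,\qquad r=r_1x+r_2y,\qquad r_1^2+r_2^2-\kappa^2=1,\qquad\kappa\ne0.$$
We define
\begin{equation}\label{e3}
\begin{aligned}
F_1&=(z^2-w^2)(x^2-x'^2)(x^2-y'^2)(z^2+w^2-x^2-y^2),\\
F_2&=(z^2-x'^2)(z^2-y'^2)(w^2-x^2)(w^2-y^2),\\
F_3&=-(z^2-x^2)(z^2-y^2)(w^2-x'^2)(w^2-y'^2).
\end{aligned}
\end{equation}
Put $P(T)=(T-x^2)(T-y^2)$ and $c=(x^2-x'^2)(x^2-y'^2)$. Then $(T-x'^2)(T-y'^2)=P(T)+c$, and so
$$F_2+F_3=c\,\big(P(w^2)-P(z^2)\big)=-F_1.$$
By Witt's theorem, an isometry of $x^2+y^2-z^2$ takes $x$ to $w$. Thus the last factor of $F_1$ is equivalent to $z^2-y^2$, and it splits over the field of definition of $w$.

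Assume that $\Phi=\{\pm x,\pm y,\pm x',\pm y'\}$ has eight elements. They lie on the unit circle in the affine plane of linear forms in $x,y$, so no three of them are collinear. The factors of $F_2F_3$ are the $z-f$ and the $w-g$, with $f,g\in\Phi$. Three factors of the same kind are therefore never concurrent. If $z-f$, $z-f_1$, $w-g$ are concurrent, then
\begin{equation}\label{e4}
\kappa f(e)+r(e)=g(e),
\end{equation}
where $e\in\C^2$ spans the kernel of $f-f_1$. If $w-g$, $w-g_1$, $z-f$ are concurrent, then \eqref{e4} holds with $e$ spanning the kernel of $g-g_1$. Each equation \eqref{e4} defines a plane in the space of $(r_1,r_2,\kappa)$, and a general point of our quadric avoids these planes. By Lemma \ref{crit} we get a net.

The lines $z\pm x'$, $z\pm y'$ fix the coordinates $x',y',z$, and then the other lines determine $x,y,w$. So the family is three dimensional. Rational parameters are dense.

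Up to sign, the twelve conics in \eqref{e3} are the $Q_i\pm Q_j$, where
\begin{equation}\label{e5}
\begin{aligned}
Q_1+Q_2&=z^2-w^2,& 2Q_3&=z^2+w^2-x^2-x'^2,\\
Q_1-Q_2&=x^2-x'^2=y'^2-y^2,\quad& 2Q_4&=z^2+w^2-y^2-y'^2.
\end{aligned}
\end{equation}
Hence the square is $2$-tiled with quotient $\V$. Let $C_1,\ldots,C_4$ be the conics of $F_1$, in the order written. Each pair of them lies in two faces.

The faces containing $C_1,C_2$ or $C_1,C_3$ are even. Indeed, they consist of the differences of the squares of $z,w,f,f'$, with $f\in\{x,y\}$ and $f'\in\{x',y'\}$. The singular points of $C_1,\ldots,C_4$ are
$$(r_2,-r_1,0),\qquad(0,0,1),\qquad(0,0,1),\qquad(r_1,r_2,-\kappa).$$
The faces containing $C_2,C_3$ are odd by Lemma \ref{even}, since $(0,0,1)$ is not on $F_2$. Every tile containing $C_4$ contains a conic $z^2-f^2$ with $f\in\Phi$. Its polar form pairs the last point with the first three to give $-f(r_2,-r_1)f(r_1,r_2)$, $-\kappa$ and $-\kappa$. For general parameters these are nonzero, so the faces containing $C_4$ are odd.

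Now switch the two tiles of $C_1$ in one of the faces containing $C_1,C_4$. All faces become odd, so the square is $M''$. The parameters for which \eqref{e3} is a net form a Zariski open subset of an irreducible variety. This set is connected, so \emph{all} these nets realize $M''$.

\vspace{0.3cm}\underline{\textbf{$(3,7)$-nets.}}

In \eqref{e3}, take $w=\kappa(z-x)+y$, which lies on our quadric. Then
$$w-y=\kappa(z-x),\qquad z^2+w^2-x^2-y^2=(z-x)\big(z+x+\kappa(w+y)\big).$$
So $z-x$ divides each $F_i$. After cancelling it, we are left with
\begin{align*}
\A_1&=\{z\pm w,\ x\pm x',\ x\pm y',\ z+x+\kappa(w+y)\},\\
\A_2&=\{z\pm x',\ z\pm y',\ w\pm x,\ w+y\},\\
\A_3&=\{z+x,\ z\pm y,\ w\pm x',\ w\pm y'\}.
\end{align*}
Equation \eqref{e4} becomes $\kappa\,(f-x)(e)=(g-y)(e)$, where now $f,f_1\ne x$ and $g,g_1\ne y$. Suppose it holds for all $\kappa$. Then $f(e)=x(e)$ and $g(e)=y(e)$. So $f,f_1,x$ or $g,g_1,y$ are three distinct collinear points of $\Phi$, which is impossible. By Lemma \ref{crit}, we have a $(3,7)$-net for all but finitely many $\kappa$.

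As before, the labeled net determines the rotation and $\kappa$. We obtain a two dimensional family, with members over $\Q$. The lines $z\pm x'$, $z\pm y$, $y\pm x'$ form a $(3,2)$-subnet. The table of $\Z/7\Z$ has no subsquare of order $2$, so these nets do not come from a group.

\vspace{0.3cm}\underline{\textbf{A $(3,10)$-net.}}

Let
$$F_1=(y^2-z^2)(y^2+3yz+z^2)(y^2-3yz+z^2)\prod_{\pm,\pm}(\sqrt5\,x\pm y\pm z),$$
and obtain $F_2,F_3$ by permuting $x,y,z$ cyclically. All the lines are defined over $\Q(\sqrt5)$. With $(X,Y,Z)=(x^2,y^2,z^2)$, we have
$$F_2=(Z-X)(Z^2-7ZX+X^2)\big(25Y^2-10Y(Z+X)+(Z-X)^2\big).$$

The sum $F_1+F_2+F_3$ is an alternating quintic in $X,Y,Z$. So it is the Vandermonde determinant times $\lambda(X+Y+Z)^2+\mu(XY+YZ+ZX)$. At $(X,Y,Z)=(1,-1,0)$ the $F_i$ take the values $-36,-36,72$. At $(0,1,2)$ they take the values $9,72,-81$. Hence $\lambda=\mu=0$.

By symmetry, Lemma \ref{crit} applies if $F_2\ne0$ at the singular points of $F_1$. Up to exchanging $y$ and $z$, these points give the following values of $(X,Y,Z)$:
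$$(1,0,0),\quad(0,1,1),\quad(1,5,0),\quad(4,5,5),\quad(X,3-Z,Z),$$
where in the last case $X\in\{1,\frac15\}$ and $Z^2-3Z+1=0$. At the first four, $F_2$ equals $-1$, $16$, $-576$ and $-99\cdot176$. In the last case, the three factors of $F_2$ have the form $aZ+b$ with $a,b\in\Q$, where $a$ is $1$, $3-7X$ and $8X-72$. They are nonzero because $Z$ is irrational. So we have a net.

Each class has six lines through a coordinate point. A cubic containing the dual points would be the coordinate triangle, which misses $[\sqrt5:1:1]$. In a tetrahedral net each class lies in two pencils of lines, and here the four remaining lines are not concurrent. So the net is sporadic, and by Theorem \ref{knp} it does not come from a group.

\vspace{0.3cm}\underline{\textbf{$(3,12)$-nets.}}

Let $u^3+v^3=1$ with $uv\ne0$, and put $s_j=u+\omega^jv$ for $j=1,2,3$. Let
\begin{align*}
F_3&=(x^3-y^3)\prod_{j}(x^3+y^3+s_j^3z^3-3s_jxyz)\\
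&=(x^3-y^3)\prod_{i,j}(\omega^ix+\omega^{-i}y+s_jz),
\end{align*}
and obtain $F_1,F_2$ by cyclic permutations.

The $s_j$ are the roots of $s^3-1=3us(s-u)$. So $s_1s_2s_3=1$, $\sum1/s_j=3u^2$, and $\sum1/(s_j-u)=0$. It follows that
$$\sum_j\frac{s_j}{s_j^3-1}=0,\qquad\sum_j\frac1{s_j^3-1}=\frac1{3u^2}\sum_j\Big(\frac1{s_j-u}-\frac1{s_j}\Big)=-1.$$
Therefore \eqref{e2} applies to
$$(U_1,U_2,U_3)=(x^3,y^3,z^3),\qquad U'_j=\frac{3s_jxyz-x^3-y^3-z^3}{s_j^3-1}.$$
After multiplying by $\prod(s_j^3-1)$, it says that $F_1+F_2+F_3=0$.

The determinant of two factors of $F_3$ and one factor of $F_1$ is a polynomial of degree at most two in $(u,v)\in\C^2$. We claim that it is not the zero polynomial. The factors of $F_1$ are $y-\omega^iz$ and $s_jx+\omega^iy+\omega^{-i}z$, and we must evaluate them on the cross product of two factors of $F_3$. That product is of one of three kinds:
\begin{itemize}
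\item a nonzero multiple of $(0,0,1)$;
\item $(s_j-s_{j'})(\omega^{-i},-\omega^i,0)$, with $j\ne j'$;
\item a vector which for $v=0$ becomes $(c_1u,c_2u,c_3)$, with constants $c_i$ and $c_1c_2\ne0$.
\end{itemize}
In each case the values are nonzero polynomials, which proves the claim. The curve $u^3+v^3=1$ is an irreducible cubic, so each determinant has finitely many zeros on it. By symmetry and Lemma \ref{crit}, a general point of the curve gives a net. The nine lines of $(x^3-y^3)(y^3-z^3)(z^3-x^3)$ fix the coordinates, so the family is one dimensional.

A cubic through the duals of these nine lines has the form $\lambda(X^3+Y^3+Z^3)+\mu XYZ$. If it contained the three points $[1:1:s_j]$, we would get $s_1s_2s_3=-2$. So the net is not algebraic. For each $i$, the three lines $\omega^ix+\omega^{-i}y+s_jz$ are concurrent, and the three points of concurrence are distinct. So $\A_3$ does not lie in two pencils of lines, and the net is not tetrahedral. By Theorem \ref{knp} it does not come from a group.

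\vspace{0.3cm}\underline{\textbf{A $(3,18)$-net.}}

Put $(X,Y,Z,T)=(x^3,y^3,z^3,\sqrt[3]9\,xyz)$, and apply \eqref{e1} with $m=3$ to
\begin{align*}
Q_1&=X-Y-Z+T,& Q_2&=-X+Y-Z+T,\\
Q_3&=-X-Y+Z+T,& Q_4&=X+Y+Z+T.
\end{align*}
Permutations and even sign changes of $x,y,z$ induce all permutations of the $Q_i$.

We have $Q_4-Q_1=2(y^3+z^3)$. Let $\alpha=\sqrt{-1}\cdot3^{1/6}$, so that $\alpha^3=(1-\omega)/(1+\omega)$ and $\alpha^3\sqrt[3]9=-3\alpha$. Then
$$\frac{Q_4-\omega Q_1}{1+\omega}=\alpha^3x^3+y^3+z^3-3\alpha xyz=\prod_i(\alpha x+\omega^iy+\omega^{-i}z).$$
By symmetry, all eighteen cubics $Q_i-\omega^lQ_j$ ($i<j$) are completely reducible. The lines of the last term of \eqref{e1} are
$$y\pm\omega^iz,\qquad\pm\alpha x+\omega^iy\pm\omega^{-i}z\qquad(i=0,1,2),$$
and those of the other terms are their cyclic permutations. They are defined over $\Q(\alpha)$, where $\alpha^6=-3$.

By Lemma \ref{crit}, it is enough to show that the three terms have exactly $18^2=324$ common zeros. The cubics $Q_i$ map $\P^2$ onto the surface $S\subset\P^3$ given by $T^3=9XYZ$. Each smooth point of $S$ has three preimages. In $\P^3$, the three terms of \eqref{e1} vanish together on $36$ lines, where three of the $Q_i^3$ are equal. Two of these lines can meet only at a coordinate vertex, or at a point where all four $Q_i^3$ are equal.

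By symmetry, we only need to consider the lines $[Q_1:Q_2:Q_3:Q_4]=[\zeta_1:\zeta_2:\zeta_3:t]$, with $\zeta_i^3=1$. Put $\sigma=\zeta_1+\zeta_2+\zeta_3$. Such a line meets $S$ at the roots of
$$p(t)=9\prod_{i=1}^3(t+2\zeta_i-\sigma)-(t+\sigma)^3.$$
The leading coefficient is $8$, so the coordinate vertex is not on $S$. If $t^3=1$, then $p(t)\equiv-1$ modulo $1-\omega$, so $p(t)\ne0$. Thus no two of the $36$ lines meet on $S$.

Up to order, scaling and complex conjugation, there are three triples $(\zeta_1,\zeta_2,\zeta_3)$.
\begin{itemize}
\item For $(1,1,1)$, we get $p=9(t-1)^3-(t+3)^3$.
\item For $(1,\omega,\omega^2)$, we get $p=8(t^3+9)$.
\item For $(1,1,\omega)$, we get $p=9(t-\omega)^2(t+\omega-2)-(t+2+\omega)^3$. The homomorphism $\Z[\omega]\to\F_7$ with $\omega\mapsto2$ sends it to $t^3+t^2+2t-1$, whose discriminant $-87$ is not zero in $\F_7$.
\end{itemize}
In all cases $p$ has three distinct roots. So each line meets $S$ in three smooth points, and there are $36\cdot3\cdot3=324$ common zeros. We have a net, and its square is $3$-tiled by the eighteen cubics.

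As in degree $10$, each class has six lines through a coordinate point. The remaining twelve are not concurrent, and they pass through no coordinate point. So the net is sporadic, and it does not come from a group. This finishes the proof of Theorem \ref{t1}.

\section{Classification of nets with tiled Latin squares.}\label{s4}

Consider a net whose square is $n$-tiled, with quotient of order $k\ge2$. Let $W$ be the vector space spanned by its $3k$ blocks. In $\P(W)$ they form three sets $A,B,C$ of $k$ points, such that
\begin{itemize}
\item[$(*)$] a line which meets two of the sets contains exactly one point of each.
\end{itemize}
These lines are the pencils of the tiles. Each has $n^2$ distinct base points, so its general member is smooth. Notice also that $W$ has no base points, and that $\dim W\ge3$.

We first describe the case $\dim W\ge4$. The method, rescaling followed by a trace inequality, is the one used for Sylvester-Gallai problems in \cite{DSW}; here we need the case of equality. We use the following form of the Kempf-Ness theorem \cite{KeNe} (see also \cite{Ba}). \emph{Suppose that $N$ nonzero vectors of $\C^r$ are given, and that every subspace of dimension $j$, with $0<j<r$, contains fewer than $Nj/r$ of them. Then there is a Hermitian product such that, after scaling the vectors to length one, $\sum vv^*=\frac NrI$.}

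\begin{lem}\label{rank}
If $\dim W\ge4$, then $k=2m$ with $m\geq 2$, and $W$ has a basis $Q_1,\ldots,Q_4$ such that $A,B,C$ are the factors $Q_i-\zeta Q_j$, $\zeta^m=1$, of the three terms of \eqref{e1}.
\end{lem}

\begin{proof}
For $k=2$ the span has dimension $3$, so $k\ge3$. Let $r=\dim W$. If $r>5$, a general projection to $\C^5$ preserves $(*)$, so we may assume $r\in\{4,5\}$. A subspace of dimension two contains at most $k$ of the points. A proper subspace either meets at most one of the sets, or cuts out a proper subsquare. Hence it contains at most $3k/2$ points. So the theorem above applies, and we take unit vectors with $\sum vv^*=\frac{3k}rI$.

Let $P_A=\sum_{a\in A}aa^*$, and similarly for $B$ and $C$. Then $\tr P_A^2\ge k^2/r$, with equality only if $P_A$ is scalar. For a collinear triple, $aa^*+bb^*+cc^*$ has rank $2$ and trace $3$, and so
$$|\langle a,b\rangle|^2+|\langle b,c\rangle|^2+|\langle c,a\rangle|^2\ge\tfrac34.$$
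Adding these inequalities gives
$$\frac{9k^2}r=\tr(P_A+P_B+P_C)^2\ge\frac{3k^2}r+\frac{3k^2}2.$$
Thus $r=4$, and equality holds everywhere. So $P_A,P_B,P_C$ are scalar, and $aa^*+bb^*+cc^*=\frac32I$ on the span of each triple. The latter gives $|\langle a,b\rangle|=\frac12$, and shows that $c$ is proportional to $\rho_a(b)=b-2\langle b,a\rangle a$. The same holds for any order of the three sets.

Suppose that the vectors of $A$ are pairwise orthogonal. Then they form a basis $e_1,\ldots,e_4$, and we may assume that $\frac12(1,1,1,1)\in B$. Applying the reflections $\rho_a$ gives all of $B$ and $C$. The lemma holds with $m=2$ and the basis $e_1\pm e_2$, $e_3\pm e_4$.

Otherwise, there are orthonormal $e_1,e_2$ and $0<\theta<\pi/2$ such that, up to phases, $A$ contains
$$a=(e_1+e_2)/\sqrt2,\qquad a'=(e^{i\theta}e_1+e^{-i\theta}e_2)/\sqrt2.$$
Let $b\in B\cup C$ have components $b_1,b_2$ along $e_1,e_2$. Its products with $a$, $a'$ and $\rho_a(a')$ all have modulus $\frac12$. So
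$$|b_1|^2+|b_2|^2+2\,\mathrm{Re}(b_1\bar b_2e^{i\varphi})=\tfrac12\qquad\text{for }\varphi=0,\pm2\theta.$$
Hence $b_1b_2=0$. Up to a phase, $b=(e_j+f)/\sqrt2$, where $j\in\{1,2\}$ and $f$ is a unit vector orthogonal to $e_1,e_2$.

Both values of $j$ occur in $B$ and in $C$, since $P_B$ and $P_C$ are scalar. If $b\in B$ and $c\in C$ have different $j$, then $|\langle b,c\rangle|=\frac12$ forces their vectors $f$ to be proportional. So there are unit vectors $e_3,e_4$ with
$$B\subset E_{13}\cup E_{24},\qquad C\subset E_{23}\cup E_{14},\qquad\text{where }E_{ij}=\C e_i+\C e_j.$$
As $P_B$ is scalar, $e_3$ and $e_4$ are orthogonal. Computing $\rho_c(b)$ now gives $A\subset E_{12}\cup E_{34}$, and no point of the three sets is one of the $e_i$.

Let $T_{ij}\subset\C^*$ be the set of $t$ such that $e_i-te_j$ is one of the points. By $(*)$, we have $T_{ij}T_{jl}\subset T_{il}$ for distinct $i,j,l$. Rescale the $e_j$ so that $1\in T_{1j}$. Then all the $T_{ij}$ are equal to one finite subgroup of $\C^*$.
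\end{proof}

When $\dim W=3$, we use the following version of the classical construction of the Cayleyan cubic.

\begin{lem}\label{cayley}
Let $\dim W=3$. Suppose that the $3k$ blocks lie on a curve $Y\subset\P(W)$ of degree at most $3$, all of whose points are completely reducible. Then the net is algebraic.
\end{lem}

\begin{proof}
Let $\Gamma$ be the closed subset of the dual plane formed by the lines which divide some member of $Y$. A line divides at most one member of $\P(W)$, since otherwise $W$ would have a base point on it. Linear factors vary continuously, so $\Gamma$ has no isolated points, and it is a curve.

A general point $p\in\P^2$ lies on $\deg\Gamma$ lines of $\Gamma$. They divide distinct members of $Y$, because the points where two distinct lines of one member meet fill at most a curve. These members lie on the line of $\P(W)$ formed by the curves through $p$, which is not a component of $Y$. So $\deg\Gamma\le3$.
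\end{proof}

We now prove Theorem \ref{t2}, going through the possible values of $\dim W$ and $n$. The case $k=1$ is trivial.

\vspace{0.3cm}\underline{\textbf{$\dim W=3$ and $n=2$.}}

The singular conics of $W$ form a cubic curve. By Lemma \ref{cayley}, the net is algebraic.

\vspace{0.3cm}\underline{\textbf{$\dim W=3$, $n=3$ and $k\ge7$.}}

A ternary cubic $f$ is completely reducible if and only if $f\wedge\Hess(f)=0$. On $W$ these are quartic equations, and they are not all zero. Let $Y$ be the curve defined by their greatest common divisor, and let $e\geq 0$ be its degree. By B\'ezout's theorem, at most $(4-e)^2$ blocks lie outside $Y$.

If $e=4$, then $f\wedge\Hess(f)$ is always a multiple of one fixed bivector. So a general $f\in W$ lies in a fixed space of dimension two, which is absurd. The pencil of a tile is not contained in $Y$, so at least $3-e$ of its blocks lie outside $Y$. Each block belongs to $k$ tiles. Hence $(3-e)k\le(4-e)^2$, and so $e=3$. The same count, applied to the support of $Y$, shows that $Y$ is reduced. At most one block lies outside $Y$.

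Suppose that $a\in A$ does. The pencil of a tile not containing $a$ meets $Y$ in three distinct points, so all the other blocks are smooth points of $Y$. Smooth points inject into $\Pic(Y)$, and there $a'+B=h-C$ for all $a'\in A\setminus\{a\}$, where $h$ is the class of a line. So $B$ is invariant under the group $G$ generated by the differences of these $a'$. The order of $G$ divides $k$ and is at least $k-1$, so it equals $k$. Thus $B$ and $C$ are cosets of $G$, and $A\setminus\{a\}$ is a coset with one element missing.

Each of the $k$ tile pencils through $a$ meets $Y$ in a point of $B$, a point of $C$, and a residual smooth point. By $(*)$, the residual point represents the missing element. So it is the same for all $k$ pencils, and it must be $a$. This is a contradiction. Therefore all blocks lie on $Y$, and the net is algebraic by Lemma \ref{cayley}.

\vspace{0.3cm}\underline{\textbf{$\dim W=4$, $n\in\{2,3\}$ and $m\ge4$.}}

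The pencil spanned by $Q_i,Q_j$ has no fixed component, and it has at least $m$ completely reducible members. Suppose that its general member is irreducible. For conics this is impossible, since the discriminant has degree $3$. For cubics we use \cite[Theorem 3.1]{Y09}: such a pencil has at most four completely reducible members, and if it has four, they meet transversally. So $m=4$ and we have a $(4,3)$-net, which is the Hesse arrangement \cite[\S3]{U}. But the four triangles of the Hesse pencil have a non-real cross ratio, while the fourth roots of unity have a real one.

So the general member is reducible. Since $n$ is prime, Bertini's theorem shows that all members consist of lines through one point $p_{ij}$. By Definition \ref{d1}, we have $p_{ij}\ne p_{il}$ for $j\neq l$. Hence $Q_i$ has multiplicity $n$ at two distinct points, and it is the $n$-th power of a linear form. The net is tetrahedral.

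\vspace{0.3cm}\underline{\textbf{$\dim W=4$, $n=2$ and $m=3$.}}

Here $\det(sQ_i+tQ_j)=d\,(s^3+t^3)$, with $d$ independent of $i,j$. If $d=0$, the net is tehedral in the same way as above: all members of each pencil are singular, and each $Q_i$ is a square.

Suppose that $d\ne0$. (These are the conics in involution studied by Gerbaldi.) We can choose coordinates with
$$Q_1=x^2+\omega y^2+\omega^2z^2,\qquad Q_2=x^2+\omega^2y^2+\omega z^2.$$
Then $d=1$, and the lines of $Q_1^3-Q_2^3$ are $x\pm y$, $x\pm z$, $y\pm z$.

Let $j\in\{3,4\}$. The coefficients of $s^2t$ and $st^2$ in $\det(sQ_i+tQ_j)$ vanish for $i=1,2$. So the matrix of $Q_j$ has equal diagonal entries, and equal principal $2\times2$ minors. Therefore
$$Q_j=\sigma_j(x^2+y^2+z^2+\varepsilon_jv_j^2),\qquad v_j=x\pm y\pm z,\qquad\sigma_j^3(1+3\varepsilon_j)=1.$$
The conic $Q_3/\sigma_3-Q_4/\sigma_4=\varepsilon_3v_3^2-\varepsilon_4v_4^2$ is singular. So $\sigma_3^3=\sigma_4^3$, this conic is a block, and $\varepsilon_3=\varepsilon_4$. But $v_3^2-v_4^2$ is divisible by one of the six lines above. A line of the net is repeated, so this case does not occur.

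\vspace{0.3cm}\underline{\textbf{$\dim W=4$, $n=2$ and $m=2$.}}

Now $q=8$, the blocks are the $Q_i\pm Q_j$, and the quotient is the table of $\V$. If each direction has at most one even face, we get $\Qu$ or $M'$ by Lemma \ref{parity}. So assume that some direction has two even faces.

The faces of one direction are spanned by three of the $Q_i$. The eight forms $\frac12(Q_1\pm Q_2\pm Q_3\pm Q_4)$ split, by the parity of their signs, into two more bases of $W$. These give the same twelve blocks, and the other two directions. So we may assume that the even faces are spanned by $Q_1,Q_2,Q_3$ and by $Q_1,Q_2,Q_4$.

Write $Q_1+Q_2=ab$ and $Q_1-Q_2=cd$, with $a,b,c,d$ linear. Apply Lemma \ref{even} to the first face, taking as $K_i$ the forms $\frac12(\pm Q_1\pm Q_2\pm Q_3)$ with an even number of minus signs. We get
$$ab=\ell_0^2-\ell_1^2,\qquad cd=\ell_2^2-\ell_3^2,\qquad2Q_3=\ell_0^2+\ell_1^2-\ell_2^2-\ell_3^2.$$
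The same holds for $Q_4$. Hence there are $s,t,s',t'\in\C^*$ with
$$4Q_3=sa^2+\frac{b^2}s-tc^2-\frac{d^2}t,\qquad4Q_4=s'a^2+\frac{b^2}{s'}-t'c^2-\frac{d^2}{t'}.$$
Since $W$ has no base points, there is exactly one linear relation $\alpha a+\beta b+\gamma c+\delta d=0$, up to a scalar.

Suppose that $s'\ne\pm s$ and $t'\ne\pm t$. For $\epsilon=\pm1$, the conic $Q_3+\epsilon Q_4$ is singular. So the plane given by this relation is tangent to a smooth diagonal quadric in $\P^3$, which means that
$$\frac{\alpha^2+\epsilon ss'\beta^2}{s+\epsilon s'}=\frac{\gamma^2+\epsilon tt'\delta^2}{t+\epsilon t'}.$$
These are two independent linear equations for $(\alpha^2,\beta^2,\gamma^2,\delta^2)$. Their solutions are spanned by $(s,1/s,t,1/t)$ and $(s',1/s',t',1/t')$. So a nontrivial combination of $Q_3$ and $Q_4$ equals
$$\alpha^2a^2+\beta^2b^2-\gamma^2c^2-\delta^2d^2=2\gamma\delta\,cd-2\alpha\beta\,ab.$$
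This contradicts $\dim W=4$.

After changing signs of some $Q_i$, we may therefore assume that $s'=s$. Define linear forms by
$$z\pm w=\sqrt s\,a,\ \frac b{\sqrt s};\qquad x\pm x'=\sqrt t\,c,\ \frac d{\sqrt t};\qquad y'\pm y=\sqrt{t'}\,c,\ \frac d{\sqrt{t'}}.$$
Then \eqref{e5} holds. So the net has the shape \eqref{e3}, with
$$x^2+y^2=x'^2+y'^2=\frac{t+t'}4\Big(c^2+\frac{d^2}{tt'}\Big).$$

If $t'=-t$, then $F_2=(z^4-x'^4)(w^4-x^4)$ and $F_3=-(z^4-x^4)(w^4-x'^4)$, and the net is tetrahedral.

Otherwise $x,y$ are independent, and $(x',\pm y')$ is a rotation of $(x,y)$. The point $x=y=0$ lies on several lines of $F_1$, so it is not on $F_2$. Hence $x,y,z$ are coordinates, and $w=\kappa z+r_1x+r_2y$ with $\kappa\ne0$. The conic $z^2+w^2-x^2-y^2$ has determinant $1+\kappa^2-r_1^2-r_2^2$, which must vanish. So the net belongs to the second family of Section \ref{s3}, and its square is $M''$.

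\vspace{0.3cm}

We can now conclude. If $q>2n^2$, then $k>2n$, and the cases above show that the net is algebraic or tetrahedral. The nets of degrees $8$ and $18$ in Section \ref{s3} show that the bound is sharp. This proves (a). For $n=2$ we have covered every $k$, so Theorem \ref{knp} gives the necessity in (b). Conversely, the abelian groups in the list are realized in \cite{Y04}, the dihedral groups in \cite{PY,KNP}, the group $\Qu$ in \cite{U}, and $M'$, $M''$ in Section \ref{s3}. This finishes the proof of Theorem \ref{t2}.

Our upper bounds depend on the tiling, and we have not been able to remove that hypothesis.

\begin{question}\label{q1}
Is $18$ the largest degree of a sporadic $3$-net in $\P^2_\C$?
\end{question}

\end{document}
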